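\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathsf L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\hf}{\widehat f}
\newcommand{\hv}{\widehat v}
\newcommand{\hnu}{\widehat\nu}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\KL}{\operatorname{KL}}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

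\title{The Price of an Unknown Target in Nonparametric Regression
under Multisource Covariate Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much one needs to know about the target distribution in regression
under multisource covariate shift, when the regression function belongs to an
arbitrary bounded class. Suppose that the shift reduces the variance-weighted
sample size by a factor $B$ to an effective size $m$, and let $r$ be the entropy
rate of the class for $m$ labeled target observations. An oracle that knows the
density ratios attains risk $O(r)$. We construct an estimator that uses $u\ge0$
unlabeled target covariates and no prior knowledge of the covariate
distributions. Up to logarithmic factors, its risk is at most
\begin{align*}
\min\Bigl\{\Bigl(1+\frac mu\Bigr)r,\quad r^{1/2},\quad B^{1/3}r^{2/3}\Bigr\}.
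\end{align*}
We prove a matching lower bound in all three regimes, which holds for
high-dimensional linear and hierarchical H\"older classes. The first upper bound
has no logarithmic factor, so $m$ unlabeled covariates replace the density
ratios for every class, however irregular the ratios are. Without target data, a
rate $m^{-1}$ can deteriorate to $m^{-2/3}$ when $B=2$ and to $m^{-1/2}$ when
$B$ is large, and it cannot deteriorate further. The loss disappears when the
risk is maximized over all targets on a region: for every class, the same
estimator with $u=0$ is minimax optimal up to logarithmic factors on all regions
at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

Predictive models are often trained on data gathered from many populations and
then used on a narrower one. The usual correction reweights the training data by
density ratios. In high dimensions these ratios can be much harder to estimate
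than the regression function, and at training time there may be no data from the
target population at all. This raises two basic questions. Are density ratios
needed? And what is lost if the target is not known?

We study these questions in the following model. There are $\mathrm J$ sources,
and source $j$ supplies $n_j$ observations. We index all $N=\sum_jn_j$
observations by $i\in[N]=\{1,\dots,N\}$, write $j(i)$ for the source of
observation $i$, and assume
\begin{align}
Y_i=f^*(X_i)+\epsilon_i,\qquad X_i\sim\cP_{j(i)},\qquad f^*\in\cF.
\label{eq:model}
\end{align}
We also observe $u\ge0$ unlabeled covariates $Z_1,\dots,Z_u$ from the target
distribution $\cQ$. The risk of an estimator is
$\E\|\hf-f^*\|_{\cQ}^2$, where $\|v\|_\nu^2=\int v^2\,d\nu$.

The class $\cF$ is known and otherwise arbitrary. It may be far simpler under the
target than under the sources. This happens, for instance, when a model trained
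on general medical records is applied to patients with one rare condition, or
when the target covariates have low intrinsic dimension. An estimator that knows
the density ratios benefits from such simplicity. We determine how much of the
benefit can be guaranteed without them.

\subsection{Literature review}

Our starting point is the work of \citet{xu2026}. For hierarchical H\"older
classes and sub-Gaussian density ratios, they show that an importance-weighted
neural estimator attains the usual rate at an effective sample size, up to
logarithmic factors. Their adaptive procedure takes density-ratio estimates as
input, and the errors of these estimates are added to its risk bound. Estimated
ratios also enter the bounds of \citet{feng2024} and \citet{liu2026}.

For several particular models, density ratios are known to be unnecessary.
Suitably tuned kernel ridge regression is nearly minimax under bounded ratios
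\citep{ma2023}, and it can be tuned from unlabeled target data
\citep{wang2026,weill2026}. Maximum likelihood is optimal in regular parametric
models \citep{ge2024}. For H\"older classes, local methods attain optimal rates
\citep{pathak2022,zamolodtchikov2026}, and in the classification model of
\citet{kpotufe2021} unlabeled target data do not improve the minimax rate.

Less is known for general classes. The closest result is due to
\citet{amortila2024}. For a finite class $\cF_0$ that approximates $f^*$ within
$\gamma$ in the uniform norm, and one source with ratio at most $B$, they obtain
risk $O(\gamma^2+B\log|\cF_0|/N)$ without target information. The complexity in
this bound is measured on the whole domain and in the uniform norm, so it does
not reflect the target. \citet{yamamoto2026} use unlabeled target data to avoid
explicit ratio estimation, and fit an auxiliary function in its place.
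\citet{bendavid2012} study the value of unlabeled target data in classification
with deterministic labels. \citet{hu2023} characterize the sample complexity of
multiaccuracy over a given family of groups by a mutual fat-shattering
dimension. \citet{kelner2023} treat sparse recovery when only a hidden subset of
the design is well conditioned. To our knowledge, the worst-case price of not
knowing the target has not been determined before.

Our proofs use several existing ideas. Estimation by penalized tests goes back to
Le Cam and Birg\'e \citep[see][]{birge2006}, and the use of linear contrasts is
as in \citet{juditsky2020}. Matching source covariates to target covariates is a
multiplicative form of discrepancy minimization \citep{mansour2009}. Indexing a
small family of sets by short samples is the idea behind sample compression
\citep{littlestone1986} and hypergraph containers
\citep{balogh2015,saxton2015}. We also use the $\varepsilon$-net argument of
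\citet{haussler1987} and the offset symmetrization of \citet{liang2015}.

\subsection{Contributions}

Let $m$ be the effective sample size, $B$ the factor lost to the shift, and $r$
the entropy rate of $\cF$ under $\cQ$ at sample size $m$. These are defined in
Section~\ref{sec:oracle}. We prove the following for one estimator, which is not
given $m$, $B$ or $r$.

\begin{itemize}
\item \textbf{Unlabeled data replace density ratios.}
For every class, the risk is at most $C(1+m/u)r$ with an absolute constant $C$
(Theorem~\ref{thm:upper}). The ratios need no smoothness, and no single source
needs to cover the target.

\item \textbf{The price of an unknown target.}
With no target data, the risk is at most $\min\{r^{1/2},B^{1/3}r^{2/3}\}$ up to
a logarithmic factor, for every class and all targets at once
(Theorem~\ref{thm:upper}). The minimum of the three bounds is optimal up to
logarithmic factors for every $u\ge0$, $B\ge2$ and
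$m^{-1}\log m\lesssim r\le1$ (Theorem~\ref{thm:lower}). In particular, unlabeled
target data can improve the minimax rate by a power of the sample size in a
well-specified model whose density ratio is at most $2$.

\item \textbf{Minimax optimality on every region.}
For every class and every region $A$, the estimator attains the minimax risk over
targets on $A$ up to logarithmic factors (Theorem~\ref{thm:region}). It needs
neither $A$ nor target data, while the minimax risk is computed for estimators
that know all covariate distributions.
\end{itemize}

These results concern statistical limits. The estimator searches over subsets of
the sample and is not computationally efficient.

\section{Oracle estimation}\label{sec:oracle}

This section sets up the benchmark, namely the rate attained when the density
ratios are known. The covariates take values in a standard Borel space $\cX$, and
$X_1,\dots,X_N,Z_1,\dots,Z_u$ are independent. We write $\sL=\log(eN)$. Unless
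stated otherwise, $C$ and $c$ are positive absolute constants whose values may
change from line to line.

\begin{assumption}[\textbf{Noise}]\label{ass:noise}
There are known numbers $\sigma_j\ge1$ such that, given all covariates, the
errors are independent and
$\E\exp(t\epsilon_i)\le\exp(\sigma_{j(i)}^2t^2/2)$ for all $t\in\mathbb R$.
\end{assumption}

\begin{assumption}[\textbf{Function class}]\label{ass:class}
The class $\cF$ consists of measurable functions from $\cX$ to $[-1,1]$ and
contains $f^*$.
\end{assumption}

We adopt the usual measurability conventions: $\cF$ has a countable subclass that
is sequentially dense for pointwise convergence, and all choices below are made
measurably. Put $\cV=\{f-g:f,g\in\cF\}$ and $w_i=\sigma_{j(i)}^{-2}\in(0,1]$. The
pooled design measure and its total mass are
\begin{align*}
\mu=\sum_{j=1}^{\mathrm J}\frac{n_j}{\sigma_j^2}\,\cP_j,
\qquad
n=\mu(\cX)=\sum_{i=1}^Nw_i\le N.
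\end{align*}

\begin{assumption}[\textbf{Pooled overlap}]\label{ass:overlap}
The integer $m\ge1$ satisfies $m\cQ\le\mu$ as measures. We write $B=n/m\ge1$.
\end{assumption}

If $d\cQ/d\cP_j\le B_j$ for each $j$, then any integer
$1\le m\le\sum_jn_j/(B_j\sigma_j^2)$ is allowed.
Assumption~\ref{ass:overlap} is weaker, because different sources may cover
different parts of the target. Unbounded ratios and unknown noise levels are
discussed in Remarks~\ref{rem:tails} and~\ref{rem:variance}.

\begin{definition}[Entropy rate]\label{def:rate}
For a finitely supported finite measure $\nu$, let $R(\nu)$ be the infimum of
$\delta^2+\log k$ over all partitions of $\cF$ into $k$ cells of
$\|\cdot\|_\nu$-diameter at most $\delta$. For independent
$Z_1',\dots,Z_m'\sim\cQ$, define
\begin{align*}
r_m(\cQ)=\frac1m\Bigl\{1+\E R\Bigl(\sum_{i=1}^m\delta_{Z_i'}\Bigr)\Bigr\},
\qquad r_0(\cQ)=\infty.
\end{align*}
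\end{definition}

Apart from the term $1/m$, the rate $r_m(\cQ)$ is the expectation of
$\inf_\delta\{\delta^2+m^{-1}\log k(\delta)\}$, where $\log k(\delta)$ is the
$\delta$-entropy of $\cF$ in the empirical $L^2$ norm of the target sample. This
is the classical entropy trade-off for regression without shift
\citep{yang1999,rakhlin2017}. Entropy of order $\delta^{-K/p}$ gives the rate
$m^{-2p/(2p+K)}$.

\subsection{Oracle estimator}\label{sec:list}

Both of our estimators fit the data on several subsets of the sample at once. For
$U\subseteq[N]$, put
\begin{align*}
\nu_U=\sum_{i\in U}w_i\delta_{X_i},\qquad w(U)=\sum_{i\in U}w_i,\qquad
R(U)=R(\nu_U),\qquad \|v\|_U=\|v\|_{\nu_U}.
\end{align*}
Fix a partition of $\cF$ into $k_U$ cells of $\|\cdot\|_U$-diameter at most
$\delta_U$, with $\delta_U^2+\log k_U\le R(U)+1$. Pick one function from each
cell, and let $\cG_U$ be the set of differences of the picked functions. Then
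$\cG_U=-\cG_U$, $|\cG_U|\le k_U^2$, and every $v\in\cV$ is within $2\delta_U$ of
$\cG_U$ in $\|\cdot\|_U$.

\begin{definition}[List estimator]\label{def:list}
A list is a nonempty countable family of pairs $(U,\lambda)$, with
$U\subseteq[N]$ and $\sum e^{-\lambda}\le1$, formed from the covariates and
possibly from independent auxiliary randomness. Given a list, let
\begin{align*}
T(f)=\sup_{(U,\lambda)}\max_{g\in\cG_U}
\Bigl\{\sum_{i\in U}w_ig(X_i)\bigl(Y_i-f(X_i)\bigr)
-\frac18\|g\|_U^2-4\lambda-8\log k_U\Bigr\}.
\end{align*}
The list estimator is any $\hf\in\cF$ with $T(\hf)\le\inf_{f\in\cF}T(f)+1$.
\end{definition}

Lemma~\ref{lem:list} shows that the squared error of $\hf$ on each listed set is
of order at most $1+R(U)+\lambda$. The problem is therefore to choose the list.

The oracle uses rejection sampling. Let $\rho=d(m\cQ)/d\mu$, which takes values
in $[0,1]$. Given the data, let $S^*$ contain each $i\in[N]$ independently with
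probability $\rho(X_i)$. Then
\begin{align}
\E\,\nu_{S^*}=\rho\mu=m\cQ.
\label{eq:hidden-mean}
\end{align}
We call $S^*$ the hidden target sample. The oracle estimator $\hf_{\rm or}$ is
the list estimator for the single pair $(S^*,0)$.

\subsection{Statistical guarantees}

The next two propositions use standard techniques. They justify $r_m(\cQ)$ as a
benchmark.

\begin{proposition}[Oracle bound]\label{prop:oracle}
Under Assumptions~\ref{ass:noise}--\ref{ass:overlap},
$\E\|\hf_{\rm or}-f^*\|_{\cQ}^2\le Cr_m(\cQ)$.
\end{proposition}

For an individual choice of sources and target, a better rate may be possible,
for example by extrapolation. In the worst case over the targets on any region,
however, the entropy rate is minimax. For a nonempty Borel set $A\subseteq\cX$
and an integer $1\le m\le n$, define
\begin{align*}
\fM_m(A)=\sup_{\substack{\cP_1,\dots,\cP_{\mathrm J},\cQ:\\
\cQ(A)=1,\ m\cQ\le\mu}}\ \inf_{\widetilde f}\ \sup_{f^*\in\cF}
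\E\|\widetilde f-f^*\|_{\cQ}^2,
\end{align*}
with Gaussian errors of variances $\sigma_j^2$. The estimator $\widetilde f$ may
depend on all the distributions.

For $x_1,\dots,x_N\in A$, consider the least number of cells in a partition of
$\cF$ such that $\max_i|f(x_i)-g(x_i)|\le\gamma$ within each cell. Let
$H(\gamma,A)$ be the supremum of its logarithm over $x_1,\dots,x_N\in A$, and put
\begin{align*}
\overline r_m(A)=\inf_{\gamma\ge1/N}
\Bigl\{\gamma^2+\frac{1+H(\gamma,A)}m\Bigr\}.
\end{align*}

\begin{proposition}\label{prop:region}
Under Assumption~\ref{ass:class}, for every $1\le m\le n$ and every $\cQ$ with
$\cQ(A)=1$,
\begin{align*}
r_m(\cQ)\le\overline r_m(A)\le C\sL^3\{\fM_m(A)+m^{-1}\}.
\end{align*}
\end{proposition}

\section{Adaptive estimation}\label{sec:adaptive}

Without the density ratios, $S^*$ cannot be drawn. Listing all $2^N$ subsets would
require $\lambda$ of order $N$ and give no useful bound. We show that a much
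shorter list controls the error on every subset, and hence on $S^*$.

\subsection{Adaptive estimator}

The construction needs two more definitions. First, for $U\subseteq[N]$, let
\begin{align}
\Gamma(U)=1+\E_\xi R\Bigl(\sum_{i\in U}\xi_i\delta_{X_i}\Bigr),
\label{eq:Gamma}
\end{align}
where the covariates are fixed and the $\xi_i$ are independent Bernoulli
variables with means $w_i/2$. Thus $\Gamma(U)$ measures the complexity of $\cF$
on $U$ after noisy observations are traded for fewer observations of unit weight.

Second, for $v\in\cV$ and $I\subseteq[N]$, the \emph{sketch} of $v$ on $I$ is the
pair
\begin{align*}
s=\bigl(I,(\lfloor Nv(X_i)\rfloor)_{i\in I}\bigr).
\end{align*}
Its length is $|s|=|I|$. Let $\cV_s$ be the set of all functions in $\cV$ whose
sketch on $I$ is $s$.

\begin{algorithm}[ht]
\caption{Estimation for an unknown target}\label{alg:main}
\small
\textbf{Input:} Labeled data, noise levels $\sigma_j$, the class $\cF$, and
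$u\ge0$ unlabeled target covariates.
\par\medskip
{\bf Step 1 (matched set).} If $u\ge1$, let $\widehat\cQ$ be the empirical
distribution of $Z_1,\dots,Z_u$. Choose $(\widehat U,\widehat t\,)$ to minimize
\begin{align*}
G(U,t)=\sup_{v\in\cV}\Bigl\{\|v\|_{\widehat\cQ}^2-\frac{144}t\|v\|_U^2\Bigr\}
+\frac{1+R(U)}t
\end{align*}
over $U\subseteq[N]$ and $t\in[N]$. Add $(\widehat U,2)$ to the list.
\par\medskip
{\bf Step 2 (sketch sets).} For each sketch $s$, choose
\begin{align*}
U_s\in\operatorname*{arg\,max}_{U\subseteq[N]}
\Bigl\{\inf_{v\in\cV_s}\|v\|_U^2-32R(U)\Bigr\}.
\end{align*}
Add $(U_s,\,2+3|s|\sL)$ to the list.
\par\medskip
{\bf Step 3 (core sets).} For each integer $t\ge1$, choose
\begin{align*}
U^{(t)}\in\operatorname*{arg\,max}_{U\subseteq[N]}
\Bigl\{\frac{t\,w(U)}n-\Gamma(U)\Bigr\}.
\end{align*}
Add $(U^{(t)},\,t+1)$ to the list.
\par\medskip
\textbf{Output:} The list estimator $\hf$ of Definition~\ref{def:list}.
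\end{algorithm}

Algorithm~\ref{alg:main} produces a valid list. There are at most
$\{N(4N+1)\}^k\le(5N^2)^k$ sketches of length $k$, so
\begin{align*}
\sum e^{-\lambda}\le e^{-2}+e^{-2}\sum_{k\ge0}(5e^{-3})^k+\sum_{t\ge1}e^{-t-1}<1.
\end{align*}

Step 1 looks for a simple subset of the sources whose norm dominates the target
norm on $\cV$. The hidden sample shows that such a subset exists, and any other
such subset serves equally well.

Step 2 is the main device. Its effect is to let $k$ points of $S^*$ play the part
of an unlabeled target sample. We do not know these points, so we try every
choice, at a cost of $k\sL/m$ in risk. Balancing this cost against the bound
$mr/k$ for $k$ unlabeled points gives $(\sL r)^{1/2}$.

Step 3 uses the fact that, when $B$ is small, the sample has no room for many
disjoint simple subsets. A single core set then contains most of every simple
subset, and Step 2 has to handle only the remainder.

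\subsection{Statistical guarantees}

\begin{theorem}[Upper bound]\label{thm:upper}
Suppose Assumptions~\ref{ass:noise}--\ref{ass:overlap} hold, and write
$r=r_m(\cQ)$. For every $u\ge0$, the output of Algorithm~\ref{alg:main} satisfies
\begin{align*}
\E\|\hf-f^*\|_{\cQ}^2\le C\min\Bigl\{r+r_u(\cQ),\quad(\sL r)^{1/2},\quad
(\sL B)^{1/3}r^{2/3}\Bigr\},
\end{align*}
where $C$ is an absolute constant. Moreover, $r_u(\cQ)\le(1+m/u)r$.
\end{theorem}

When $u\ge m$, the estimator matches Proposition~\ref{prop:oracle} up to a
constant. When $u=0$, it does not depend on $\cQ$, and the bound holds for every
pair $(\cQ,m)$ that satisfies Assumption~\ref{ass:overlap}.

None of the three terms can be improved beyond logarithmic factors. This is true
for any family of classes of the following kind.

\begin{assumption}[\textbf{High-dimensional classes}]\label{ass:rich}
There are constants $a>0$ and $b\ge1$ such that, for every sufficiently large $d$, the class $\cF_d$ of
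functions from $[0,1]^d$ to $[-1,1]$ has two properties.
\begin{enumerate}
\item[(i)] It contains the functions $x\mapsto ax_l$ for $l=1,\dots,d$.
\item[(ii)] For each $f\in\cF_d$ there is $\theta\in[0,\infty)^d$ with
$\sum_k\theta_k\le b$ such that
$|f(x)-f(y)|\le\sum_k\theta_k|x_k-y_k|$ for all $x,y$.
\end{enumerate}
\end{assumption}

The linear class $\{x\mapsto\theta^\top x:|\theta|_1\le1\}$ satisfies
Assumption~\ref{ass:rich} with $a=b=1$. So do the hierarchical H\"older classes
of \citet{xu2026}, once rescaled to take values in $[-1,1]$, with $a$ and $b$
independent of $d$. Their members are compositions, in a fixed number of layers,
of $K$-variate functions with bounded H\"older norm of order $p\ge1$. Each member
is therefore Lipschitz in a bounded number of coordinates.

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose Assumption~\ref{ass:rich} holds. Fix the sample sizes $n_j$, the noise
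levels $\sigma_j\ge1$, integers $u\ge0$ and $1\le m\le n/2$, and a number $r$
with $26b^2\log(em)/m\le r\le1$. Then there are a dimension $d$, source
distributions, and targets $\cQ_1,\dots,\cQ_k$ with the following properties.
Each target satisfies $m\cQ_l\le\mu$ and $r_m(\cQ_l)\le r$ for the class $\cF_d$,
and with Gaussian errors of variances $\sigma_j^2$,
\begin{align*}
\inf_{\widetilde f}\ \max_{1\le l\le k}\ \sup_{f^*\in\cF_d}
\E\|\widetilde f-f^*\|_{\cQ_l}^2
\ge\frac{c\,a^2}{b^2\log(em)}
\min\Bigl\{\Bigl(1+\frac mu\Bigr)r,\quad r^{1/2},\quad B^{1/3}r^{2/3}\Bigr\}.
\end{align*}
The estimator $\widetilde f$ may use the labeled data, $u$ unlabeled covariates
from the true target, the source distributions, and the collection
$\{\cQ_1,\dots,\cQ_k\}$. When $u=0$, the factor $\log(em)$ in the display can be
removed.
\end{theorem}

For these classes, Theorems~\ref{thm:upper} and~\ref{thm:lower} determine, up to
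logarithmic factors, the minimax risk over all dimensions and all distributions
with effective sample size $m$ and entropy rate at most $r$. Unlabeled data begin
to help when $u$ exceeds $m\max\{r^{1/2},(r/B)^{1/3}\}$. The risk then falls like
$1/u$ until $u=m$. For a nearly parametric benchmark $r\approx m^{-1}$ and $u=0$,
the rate is $B^{1/3}m^{-2/3}$ for $2\le B\le\sqrt m$ and $m^{-1/2}$ for
$B\ge\sqrt m$.

In the proof of Theorem~\ref{thm:lower}, each target emphasizes the subpopulation
that has one rare feature, and the logarithm of the number of features may be a
power of $m$. The support of such a target also carries other targets with much
larger entropy rates. The next theorem shows that a polynomial price can arise
only in this way.

\begin{theorem}[Adaptation to every region]\label{thm:region}
Suppose Assumptions~\ref{ass:noise}--\ref{ass:overlap} hold, and let $u\ge0$. For
every Borel set $A$ with $\cQ(A)=1$, the output of Algorithm~\ref{alg:main}
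satisfies
\begin{align*}
\E\|\hf-f^*\|_{\cQ}^2
\le C\inf_{\gamma\ge1/N}\Bigl\{\gamma^2+\frac{\sL\{1+H(\gamma,A)\}}m\Bigr\}
\le C\sL^4\{\fM_m(A)+m^{-1}\}.
\end{align*}
\end{theorem}

For $A=\cX$, the first inequality is comparable to the bound of
\citet{amortila2024} applied to a uniform net. The new point is that one
estimator attains it for all $A$, although the family of regions is unrestricted
and $\cF$ may have unbounded complexity outside $A$.

As an illustration, let $\cF$ be a hierarchical H\"older class, and suppose that
$A$ can be covered by $O(h^{-D})$ cubes of side $h$ for all $h\le1$. We can cover
$\cF$ by choosing the active coordinates and then discretizing either the
component functions or the Taylor polynomials of $f$ on cubes of side
$\gamma^{1/p}$. With $K'=\min\{K,D\}$, this gives
$H(\gamma,A)\lesssim\gamma^{-K'/p}\log(e/\gamma)+\log(ed)$ for $\gamma\le1$.
Hence
\begin{align*}
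\E\|\hf-f^*\|_{\cQ}^2\lesssim
\Bigl(\frac{\sL^2}m\Bigr)^{2p/(2p+K')}+\frac{\sL\log(ed)}m.
\end{align*}
The estimator thus adapts to the intrinsic dimension of a target from which it
has seen no data.

\begin{remark}[Unbounded ratios]\label{rem:tails}
Suppose $\cQ=(1-\varepsilon)\cQ'+\varepsilon\cQ''$ and $m\cQ'\le\mu$. Then
$\|v\|_{\cQ}^2\le\|v\|_{\cQ'}^2+4\varepsilon$ on $\cV$, and the unlabeled sample
can be coupled to a sample from $\cQ'$ outside an event of probability
$u\varepsilon$. Our upper bounds for $\cQ'$ therefore apply to $\cQ$ after adding
$4(u+1)\varepsilon$. Under the sub-Gaussian condition of \citet{xu2026}, their
Lemmas~3 and~4 give such a decomposition with $\varepsilon\le N^{-3}$ and $m$ of
order $\mathsf n_{\rm eff}/\sqrt\sL$, where $\mathsf n_{\rm eff}$ is their
effective sample size. The added term is negligible if at most $N$ unlabeled
covariates are used.
\end{remark}

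\begin{remark}[Unknown noise levels]\label{rem:variance}
Only upper bounds on the noise levels are needed. Inflating them by a constant
factor changes $m$ and our bounds by constant factors. Under the noise and
sample-size conditions of \citet[Lemma~6]{xu2026}, the sample variances of the
responses on a separate part of each source provide such upper bounds with
probability at least $1-N^{-3}$.
\end{remark}

\clearpage
\appendix

\section{Technical results for Section~\ref{sec:oracle}}

Throughout Appendices A and B, Assumptions~\ref{ass:noise}--\ref{ass:overlap} are
in force. We write $r=r_m(\cQ)$ and $\hv=\hf-f^*\in\cV$. The lemmas of
Appendix~\ref{app:aux} do not depend on the other appendices.

\begin{lemma}\label{lem:list}
For any list estimator there is a random variable $W\ge34$, whose conditional
expectation given the covariates and the list is at most $50$, such that every
pair $(U,\lambda)$ in the list satisfies
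\begin{align*}
\|\hv\|_U^2\le32R(U)+16\lambda+W.
\end{align*}
\end{lemma}

\begin{proof}
{\bf Step 1.}
Condition on the covariates and the list. Since $w_i^2\sigma_{j(i)}^2=w_i$,
Assumption~\ref{ass:noise} gives, for each $U$ and $g$,
\begin{align*}
\E\exp\Bigl\{\frac14\sum_{i\in U}w_ig(X_i)\epsilon_i-\frac1{32}\|g\|_U^2\Bigr\}
\le1.
\end{align*}
Bounding the supremum in $T$ by a sum, we obtain
$\E e^{T(f^*)/4}\le\sum e^{-\lambda}|\cG_U|k_U^{-2}\le1$. As $x_+\le4e^{x/4}$,
the variable $W=34+4T(f^*)_+$ has expectation at most $50$.

{\bf Step 2.}
Fix $(U,\lambda)$ and choose $g\in\cG_U$ with $\|\hv-g\|_U\le2\delta_U$. Use $g$
in the definition of $T(f^*)$, use $-g$ in that of $T(\hf)\le T(f^*)+1$, and add
the two inequalities. This gives
\begin{align}
\sum_{i\in U}w_ig(X_i)\hv(X_i)
\le2T(f^*)+1+\frac14\|g\|_U^2+8\lambda+16\log k_U.
\label{eq:contrast}
\end{align}
Therefore,
\begin{align*}
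\|\hv\|_U^2
&=\|\hv-g\|_U^2+2\sum_{i\in U}w_ig(X_i)\hv(X_i)-\|g\|_U^2\\
&\le4\delta_U^2+32\log k_U+16\lambda+4T(f^*)+2
\le32R(U)+16\lambda+W,
\end{align*}
where the first inequality follows from \eqref{eq:contrast} and the second from
$\delta_U^2+\log k_U\le R(U)+1$.
\end{proof}

\begin{lemma}\label{lem:hidden}
The hidden sample satisfies $\E w(S^*)=m$, $\E\Gamma(S^*)\le2mr$ and
$\E R(S^*)\le Cmr$. There is also a random variable $D^*\ge0$ with
$\E D^*\le Cmr$ such that
\begin{align}
m\|v\|_{\cQ}^2\le12\|v\|_{S^*}^2+D^*\qquad\text{for all }v\in\cV.
\label{eq:transfer}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.}
The first claim follows from \eqref{eq:hidden-mean}. For the second, put
$\eta_i=\xi_i\mathbf1\{i\in S^*\}$ with $\xi_i$ as in \eqref{eq:Gamma}. The pairs
$(X_i,\eta_i)$ are independent, $q_i=\PP(\eta_i=1)\le1/2$, and
$\sum_i\E[\eta_i\delta_{X_i}]=m\cQ/2$.

Let $\Pi_i$ be independent Poisson processes with intensities
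$2\E[\eta_i\delta_{X_i}]$. The process $\Pi_i$ is nonempty with probability
$1-e^{-2q_i}\ge q_i$, and its points have the law of $X_i$ given $\eta_i=1$. We
can therefore couple the variables so that $\eta_i\delta_{X_i}\le\Pi_i$ for all
$i$. The sum $\sum_i\Pi_i$ consists of $M$ independent draws from $\cQ$, where
$M$ is Poisson with mean $m$. Splitting the draws into blocks of size at most $m$
and using Lemma~\ref{lem:basic} gives
\begin{align*}
\E\Gamma(S^*)\le1+\E\lceil M/m\rceil\,(mr-1)\le2mr.
\end{align*}

{\bf Step 2.}
Lemma~\ref{lem:thin} now gives $\E R(S^*)\le Cmr$. Finally, apply
Lemma~\ref{lem:norm} with $b_i=w_i\mathbf1\{i\in S^*\}$ and use
\eqref{eq:hidden-mean} to obtain \eqref{eq:transfer}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:oracle}}

\begin{proof}
Lemmas~\ref{lem:list} and~\ref{lem:hidden}, together with $mr\ge1$, give
\begin{align*}
m\E\|\hf_{\rm or}-f^*\|_{\cQ}^2\le12\{32\E R(S^*)+50\}+\E D^*\le Cmr.
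\end{align*}
Dividing by $m$ completes the proof.
\end{proof}

\section{Technical results for Section~\ref{sec:adaptive}}

In this appendix, $\hf$ is the output of Algorithm~\ref{alg:main} and $W$ is the
variable of Lemma~\ref{lem:list}.

\subsection{The matched set}

\begin{lemma}\label{lem:matched}
If $u\ge1$, then $\E\|\hv\|_{\cQ}^2\le C\{r+r_u(\cQ)\}$.
\end{lemma}

\begin{proof}
{\bf Step 1.}
Apply Lemma~\ref{lem:norm} to $\sum_{i\le u}\delta_{Z_i}$ and divide by $u$.
There is $D\ge0$ with $\E D\le192\,r_u(\cQ)$ such that, for all $v\in\cV$,
\begin{align}
\|v\|_{\cQ}^2\le12\|v\|_{\widehat\cQ}^2+D,
\qquad
\|v\|_{\widehat\cQ}^2\le12\|v\|_{\cQ}^2+D.
\label{eq:unlabeled}
\end{align}
The second inequality and \eqref{eq:transfer} imply
$\|v\|_{\widehat\cQ}^2-144\|v\|_{S^*}^2/m\le D+12D^*/m$. Since $m\le N$, the pair
$(S^*,m)$ is a candidate in Step 1 of the algorithm. Hence
\begin{align}
\E G(\widehat U,\widehat t\,)\le\E G(S^*,m)
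\le\E D+\frac{12\E D^*+1+\E R(S^*)}m\le C\{r+r_u(\cQ)\}.
\label{eq:G}
\end{align}

{\bf Step 2.}
Lemma~\ref{lem:list} for the pair $(\widehat U,2)$ gives
\begin{align*}
\|\hv\|_{\widehat\cQ}^2
\le\sup_{v\in\cV}\Bigl\{\|v\|_{\widehat\cQ}^2
-\frac{144}{\widehat t}\|v\|_{\widehat U}^2\Bigr\}
+\frac{144}{\widehat t}\{32R(\widehat U)+32+W\}.
\end{align*}
The supremum is nonnegative because $0\in\cV$, and $(\widehat U,\widehat t\,)$
depends only on the covariates. The conditional expectation of the right side
given the covariates is therefore at most $CG(\widehat U,\widehat t\,)$. The
lemma follows from \eqref{eq:G} and the first inequality in \eqref{eq:unlabeled}.
\end{proof}

\subsection{Error bounds on all subsets}

The next three lemmas hold for every realization of the data and for all subsets
of $[N]$ simultaneously. The first says that, on any few design points, the error
$\hv$ agrees with a function in $\cV$ whose norm on $S$ is nearly as small as the
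error of an estimator that knows $S$.

\begin{lemma}\label{lem:sketch}
For all $I,S\subseteq[N]$ there is $v'\in\cV$ such that
$|v'(X_i)-\hv(X_i)|\le1/N$ for all $i\in I$ and
\begin{align*}
\|v'\|_S^2\le32R(S)+48|I|\sL+2W.
\end{align*}
\end{lemma}

\begin{proof}
Let $s$ be the sketch of $\hv$ on $I$. Then
\begin{align*}
\inf_{v\in\cV_s}\|v\|_S^2-32R(S)
&\le\inf_{v\in\cV_s}\|v\|_{U_s}^2-32R(U_s)\\
&\le\|\hv\|_{U_s}^2-32R(U_s)
\le32+48|I|\sL+W.
\end{align*}
The three inequalities follow, in order, from the choice of $U_s$, from
$\hv\in\cV_s$, and from Lemma~\ref{lem:list}. Since $W>32$, some $v'\in\cV_s$
satisfies the stated bound. Two functions with the same sketch on $I$ differ by
at most $1/N$ there.
\end{proof}

\begin{lemma}\label{lem:allsets}
Every $S\subseteq[N]$ satisfies
\begin{align}
\|\hv\|_S^2&\le C\bigl[\Gamma(S)+\{\sL\,\Gamma(S)\,w(S)\}^{1/2}+W\bigr],
\label{eq:half}\\
\|\hv\|_S^2&\le C\bigl[\Gamma(S)+\{\sL\,n\,\Gamma(S)^2\}^{1/3}+W\bigr].
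\label{eq:twothirds}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.}
Fix the data, the set $S$ and a number $q\in(0,1/2]$. Let $I$ contain each
$i\in S$ independently with probability $qw_i$, and put
$\hnu=\sum_{i\in I}\delta_{X_i}$. Then $\E_I\hnu=q\nu_S$ and $\E_I|I|=qw(S)$.
Since $qw_i\le w_i/2$ and $R$ is monotone, $\E_IR(\hnu)\le\Gamma(S)$. Let $D$ be
the variable that Lemma~\ref{lem:norm} provides for $\hnu$, so that
$\E_ID\le192\,\Gamma(S)$.

For each realization of $I$, take $v'$ from Lemma~\ref{lem:sketch}. Then
\begin{align*}
q\|\hv\|_S^2\le12\|\hv\|_{\hnu}^2+D
\le24\|v'\|_{\hnu}^2+24+D
\le288\,q\|v'\|_S^2+25D+24.
\end{align*}
The second inequality holds because $\|\hv-v'\|_{\hnu}^2\le|I|/N^2\le1$. The
first and third come from Lemma~\ref{lem:norm}. That lemma is uniform over $\cV$,
so it applies to $v'$ although $v'$ depends on $I$.

Now divide by $q$, insert the bound of Lemma~\ref{lem:sketch} and average over
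$I$. Using $\Gamma(S)\ge1$ and Lemma~\ref{lem:thin}, we obtain
\begin{align*}
\|\hv\|_S^2\le C\Bigl\{q\sL w(S)+\frac{\Gamma(S)}q+W\Bigr\}.
\end{align*}
If $\sL w(S)\le4\Gamma(S)$, take $q=1/2$. Otherwise take
$q=\{\Gamma(S)/(\sL w(S))\}^{1/2}$. In both cases \eqref{eq:half} follows.

{\bf Step 2.}
Fix an integer $t\ge1$. We compare the core set $U^{(t)}$ with two other
candidates in Step 3 of the algorithm. The empty set has objective value $-1$,
and $w(U^{(t)})\le n$, so $\Gamma(U^{(t)})\le t+1$.
Lemmas~\ref{lem:list} and~\ref{lem:thin} then give
\begin{align}
\|\hv\|_{U^{(t)}}^2\le Ct+W.
\label{eq:core}
\end{align}
Comparison with $U^{(t)}\cup S$ gives
\begin{align}
\frac tn\,w(S\setminus U^{(t)})\le\Gamma(U^{(t)}\cup S)-\Gamma(U^{(t)})
\le\Gamma(S),
\label{eq:leftover}
\end{align}
where the last step is the subadditivity in Lemma~\ref{lem:basic}.

{\bf Step 3.}
Apply \eqref{eq:half} to $S\setminus U^{(t)}$. By \eqref{eq:core},
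\eqref{eq:leftover} and the monotonicity of $\Gamma$,
\begin{align*}
\|\hv\|_S^2\le\|\hv\|_{U^{(t)}}^2+\|\hv\|_{S\setminus U^{(t)}}^2
\le C\bigl\{t+\Gamma(S)+\Gamma(S)(\sL n/t)^{1/2}+W\bigr\}.
\end{align*}
The choice $t=\lceil\{\sL n\Gamma(S)^2\}^{1/3}\rceil$ proves
\eqref{eq:twothirds}.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $S\subseteq[N]$ and $\gamma\ge1/N$. Suppose that $\cF$ has a partition into
$k$ cells, within each of which $|f(X_i)-g(X_i)|\le\gamma$ for all $i\in S$. Then
\begin{align*}
\|\hv\|_S^2\le C\{\gamma^2w(S)+\sL(1+\log k)+W\}.
\end{align*}
\end{lemma}

\begin{proof}
{\bf Step 1.}
The partition shows that $R(S)\le\gamma^2w(S)+\log k$. Taking differences of cell
representatives gives a set $\cG$ of at most $k^2$ functions such that every
$v\in\cV$ is within $2\gamma$ of some $g\in\cG$, uniformly on $\{X_i:i\in S\}$.
Let $F=\{i\in S:|\hv(X_i)|\ge10\gamma\}$. Then
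\begin{align}
\|\hv\|_S^2\le100\gamma^2w(S)+\|\hv\|_F^2,
\label{eq:split}
\end{align}
so we may assume that $F$ is nonempty. Let $\pi$ be the probability on $F$ with
masses proportional to $w_i\hv(X_i)^2$. For $g\in\cG$, put
\begin{align*}
F_g=\{i\in F:|g(X_i)-\hv(X_i)|\le3\gamma\}.
\end{align*}
Draw $\ell=\lceil2\log_2k\rceil+1$ indices independently from $\pi$. The
probability that they all lie in one set $F_g$ with $\pi(F_g)\le1/2$ is at most
$k^22^{-\ell}<1$. Hence there is $I\subseteq F$ with $|I|\le\ell$ such that, for
all $g\in\cG$,
\begin{align}
I\subseteq F_g\quad\Longrightarrow\quad\pi(F_g)>1/2.
\label{eq:net}
\end{align}

{\bf Step 2.}
Take $v'$ from Lemma~\ref{lem:sketch} for this $I$ and $S$, and take $g\in\cG$
within $2\gamma$ of $v'$. On $I$ we have $|g-\hv|\le2\gamma+1/N\le3\gamma$, so
\eqref{eq:net} gives $\pi(F_g)>1/2$. On $F_g$ we have
$|v'-\hv|\le5\gamma\le|\hv|/2$. Consequently,
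\begin{align*}
\frac18\|\hv\|_F^2\le\frac14\|\hv\|_{F_g}^2\le\|v'\|_S^2
\le32R(S)+48\ell\sL+2W.
\end{align*}
Combining this with \eqref{eq:split} and the bound on $R(S)$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:region}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first bound is Lemma~\ref{lem:matched}, and the bound on $r_u(\cQ)$ is part
of Lemma~\ref{lem:basic}. For the other two, \eqref{eq:transfer} gives
\begin{align}
\E\|\hv\|_{\cQ}^2\le\frac{12}m\E\|\hv\|_{S^*}^2+Cr.
\label{eq:risk}
\end{align}
Apply Lemma~\ref{lem:allsets} with $S=S^*$. By Lemma~\ref{lem:hidden} and the
inequalities of Cauchy--Schwarz and Jensen,
\begin{align*}
\E\bigl[\{\Gamma(S^*)w(S^*)\}^{1/2}\bigr]\le m(2r)^{1/2},
\qquad
\E\bigl[\Gamma(S^*)^{2/3}\bigr]\le(2mr)^{2/3}.
\end{align*}
Since $\E W\le50\le50mr$ and $n=Bm$, it follows that
\begin{align*}
\E\|\hv\|_{\cQ}^2\le Cr+C\min\{(\sL r)^{1/2},(\sL B)^{1/3}r^{2/3}\}.
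\end{align*}
The term $Cr$ is absorbed because $r\le5$, $\sL\ge1$ and $B\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
By \eqref{eq:hidden-mean} and $\cQ(A)=1$, almost surely $X_i\in A$ for all
$i\in S^*$. For each $\gamma\ge1/N$, Lemma~\ref{lem:uniform} therefore applies to
$S^*$ with $\log k\le H(\gamma,A)$. Insert its conclusion in \eqref{eq:risk}, and
use $\E w(S^*)=m$ and $r\le\overline r_m(A)$. This proves the first inequality.
The infimum is at most $\sL\,\overline r_m(A)$, so the second follows from
Proposition~\ref{prop:region}.
\end{proof}

\section{Auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:basic}
The functional $R$ is monotone and subadditive, and $R(\nu)\le4\nu(\cX)$. The set
function $\Gamma$ is monotone and satisfies
$\Gamma(U\cup S)\le\Gamma(U)+\Gamma(S)$. For $m,u\ge1$, we have
$1/m\le r_m(\cQ)\le5$ and $r_u(\cQ)\le(1+m/u)r_m(\cQ)$.
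\end{lemma}

\begin{proof}
Monotonicity is immediate, and the partition with one cell gives
$R(\nu)\le4\nu(\cX)$. In the common refinement of a partition for $\nu$ and a
partition for $\nu'$, the squared diameters under $\nu+\nu'$ and the logarithms of
the numbers of cells at most add. Hence $R(\nu+\nu')\le R(\nu)+R(\nu')$. The
claims on $\Gamma$ and the range of $r_m$ follow. Splitting $u$ points into
$\lceil u/m\rceil$ blocks of size at most $m$ gives
$ur_u\le\lceil u/m\rceil mr_m\le(u+m)r_m$.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $(X_i,b_i)$ be finitely many independent pairs in $\cX\times[0,1]$, not
necessarily identically distributed. Put $\hnu=\sum_ib_i\delta_{X_i}$ and
$\nu=\E\hnu$. There is a random variable $D\ge0$ with $\E D\le192\,\E R(\hnu)$
such that, for all $v\in\cV$,
\begin{align*}
\|v\|_\nu^2\le12\|v\|_{\hnu}^2+D,
\qquad
\|v\|_{\hnu}^2\le12\|v\|_\nu^2+D.
\end{align*}
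\end{lemma}

\begin{proof}
{\bf Step 1.}
Let $D$ be the sum of $\sup_v\{\|v\|_\nu^2-12\|v\|_{\hnu}^2\}$ and
$\sup_v\{\|v\|_{\hnu}^2-12\|v\|_\nu^2\}$. Both are nonnegative since $0\in\cV$.
Let $\hnu'=\sum_ib_i'\delta_{X_i'}$ be an independent copy of $\hnu$. By Jensen's
inequality and symmetry,
\begin{align}
\E D\le2\,\E\sup_{v\in\cV}\{\|v\|_{\hnu'}^2-12\|v\|_{\hnu}^2\}.
\label{eq:ghost}
\end{align}
Take independent uniform signs $e_i$, and exchange the $i$th terms of $\hnu$ and
$\hnu'$ whenever $e_i=-1$. The resulting pair $(\nu_e,\nu_e')$ has the law of
$(\hnu,\hnu')$, and its sum is $\overline\nu=\hnu+\hnu'$.

{\bf Step 2.}
Condition on everything except the signs. Take any partition of $\cF$ into $k$
cells of $\|\cdot\|_{\overline\nu}$-diameter at most $\delta$. It yields a set
$\cG\subseteq\cV$ of size at most $k^2$ such that each $v\in\cV$ is within
$2\delta$ of some $g\in\cG$. For such $v$ and $g$, the inequality
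$(x+y)^2\le2x^2+2y^2$ gives
\begin{align}
\|v\|_{\nu_e'}^2-12\|v\|_{\nu_e}^2\le2\Delta_g+48\delta^2,
\qquad\text{where }\Delta_g=\|g\|_{\nu_e'}^2-3\|g\|_{\nu_e}^2.
\label{eq:tonet}
\end{align}
With $y_i=b_ig(X_i)^2$ and $y_i'=b_i'g(X_i')^2$, both in $[0,4]$, we have
\begin{align*}
\Delta_g=\sum_i\{2e_i(y_i'-y_i)-(y_i+y_i')\}.
\end{align*}
Since $(y_i'-y_i)^2\le4(y_i+y_i')$,
\begin{align*}
\E_e\exp(\Delta_g/8)
\le\exp\Bigl[\sum_i\Bigl\{\frac{(y_i'-y_i)^2}{32}-\frac{y_i+y_i'}8\Bigr\}\Bigr]
\le1.
\end{align*}
Hence $\E_e\max_g\Delta_g\le16\log k$. The supremum over $v$ of the left side of
\eqref{eq:tonet} thus has conditional expectation at most
$48(\delta^2+\log k)$. Taking the infimum over partitions bounds it by
$48R(\overline\nu)\le48\{R(\hnu)+R(\hnu')\}$. The lemma now follows from
\eqref{eq:ghost}.
\end{proof}

\begin{lemma}\label{lem:thin}
For every realization of the covariates and every $U\subseteq[N]$, we have
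$R(U)\le C\Gamma(U)$.
\end{lemma}

\begin{proof}
Write $R=R(U)$. Since $\Gamma(U)\ge1$, we may assume that $R$ exceeds a large
absolute constant. A maximal subset of $\cF$ with pairwise squared
$\|\cdot\|_U$-distances above $R/8$ induces a partition with squared diameters at
most $R/2$. By the definition of $R$, this subset has at least $e^{R/2}$
elements. Keep $k=\lceil e^{R/2000}\rceil$ of them.

Let $v$ be the difference of two of the kept functions. The sum
$\sum_{i\in U}\xi_iv(X_i)^2$ has independent terms in $[0,4]$ and mean at least
$R/16$. By the multiplicative Chernoff bound, it is below $R/32$ with probability
at most $e^{-R/512}$. For large $R$ we have $k^2e^{-R/512}\le1/2$. With
probability at least $1/2$, all pairs therefore have squared distance at least
$R/32$ under $\sum_{i\in U}\xi_i\delta_{X_i}$.

On this event, any partition has either at least $k$ cells or a cell of squared
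diameter at least $R/32$. Thus $\Gamma(U)\ge R/4000$.
\end{proof}

The next lemma is the list form of Fano's inequality.

\begin{lemma}\label{lem:fano}
Suppose $\KL(\PP_l,\PP_0)\le\kappa$ for $l=1,\dots,k$. If no outcome belongs to
more than $s<k$ of the events $E_1,\dots,E_k$, then
\begin{align*}
\frac1k\sum_{l=1}^k\PP_l(E_l)\le\frac{\kappa+\log2}{\log(k/s)}.
\end{align*}
\end{lemma}

\begin{proof}
Let $p_1$ be the left side, and let $p_0=k^{-1}\sum_l\PP_0(E_l)\le s/k$. By data
processing and convexity, $\kappa$ is at least the divergence between the
Bernoulli laws with means $p_1$ and $p_0$. This divergence is at least
$p_1\log(1/p_0)-\log2$.
\end{proof}

Points $x_1,\dots,x_k$ are \emph{$\gamma$-shattered} by $\cF$ if there are numbers
$y_i$ such that, for every $e\in\{-1,1\}^k$, some $f\in\cF$ satisfies
$e_i\{f(x_i)-y_i\}\ge\gamma$ for all $i$. Let $\fat_\gamma(A)$ be the supremum of
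the sizes of $\gamma$-shattered subsets of $A$. The following is the covering
bound of \citet[Lemma~3.5]{alon1997}, rescaled to $[-1,1]$.

\begin{lemma}\label{lem:fat}
There is an absolute constant $C\ge1$ such that
$H(C\gamma,A)\le C\sL^2\{1+\fat_\gamma(A)\}$ for $1/N\le\gamma\le1$.
\end{lemma}

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
{\bf Step 1.}
We first choose the factor $\tau$ by which the risk will exceed $r$. Put
\begin{align*}
\tau^*=\min\{1+m/u,\ r^{-1/2},\ (B/r)^{1/3}\}\in[1,\sqrt m\,].
\end{align*}
Let $\tau=\tau^*$ if $u=0$, and $\tau=\max\{1,\tau^*/(2\log(em))\}$ otherwise.
Then
\begin{align}
r\tau^2\le1,\qquad r\tau^3\le B,\qquad u\tau\log\tau\le m.
\label{eq:tau}
\end{align}
The last inequality needs checking only when $u\ge1$ and $\tau>1$. In that case
$\tau^*>2$, and so $\tau\log\tau\le\tau^*/2\le\tau^*-1\le m/u$. It suffices to
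prove the lower bound $c\,a^2b^{-2}r\tau$.

{\bf Step 2.}
We next construct the distributions. Set
\begin{align*}
\gamma=\frac1{2\sqrt\tau},\qquad
\beta=\frac{r\tau^2}{24b^2},\qquad
\alpha=\frac{\beta\tau}B,\qquad
\kappa=\frac{2m\beta}\tau,\qquad
k=\lceil16\tau e^{2\kappa}\rceil.
\end{align*}
By \eqref{eq:tau}, both $\alpha$ and $\beta$ are at most $1/24$. Take any $d\ge k$
for which Assumption~\ref{ass:rich} applies. Let $\zeta_1,\dots,\zeta_k$ be
independent, each equal to $1$ or $-1$ with probability $1/(2\tau)$ apiece and to
$0$ otherwise. Set $\zeta_l=0$ for $k<l\le d$.

Let $o=(1/2,\dots,1/2)$, and let $\Lambda_0$ be the law of
$o+\gamma\zeta\in[0,1]^d$. For $1\le l\le k$, let $\Lambda_l$ be this law
conditioned on $\zeta_l\ne0$. Define
\begin{align*}
\cP_j=(1-\alpha)\delta_o+\alpha\Lambda_0\quad(1\le j\le\mathrm J),
\qquad
\cQ_l=(1-\beta)\delta_o+\beta\Lambda_l\quad(0\le l\le k).
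\end{align*}
We have $\beta\Lambda_l\le\beta\tau\Lambda_0=B\alpha\Lambda_0$, and
$1-\beta\le B(1-\alpha)$ because $B\ge2$. Thus $\cQ_l\le B\cP_1$, which means
$m\cQ_l\le n\cP_1=\mu$.

{\bf Step 3.}
We show that $r_m(\cQ_l)\le r$ for $1\le l\le k$. Draw $m$ independent points
from $\cQ_l$, and let $\hnu$ be the sum of their point masses. For $h\ne l$, let
$M_h$ count the points whose $h$th coordinate differs from $1/2$, and put
$M=\max_{h\ne l}M_h$. The count $M_h$ is binomial with mean $m\beta/\tau$ if
$h\le k$, and is zero otherwise. Therefore,
\begin{align}
\E M\le\log\sum_{h\le k,\,h\ne l}\E e^{M_h}
\le\log k+\frac{2m\beta}\tau\le\log(17\tau)+\frac{6m\beta}\tau.
\label{eq:maxcount}
\end{align}

For $f\in\cF_d$, let $\overline f(x)$ be the value of $f$ after all coordinates
of $x$ except the $l$th are set to $1/2$. Assumption~\ref{ass:rich}(ii) and the
triangle inequality give
\begin{align*}
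\|f-\overline f\|_{\hnu}\le\sum_{h\ne l}\theta_h\gamma\sqrt{M_h}
\le b\gamma\sqrt M.
\end{align*}
On the sample, $\overline f$ is determined by three numbers in $[-1,1]$, one for
each possible value of $x_l$. Divide $[-1,1]$ into at most $3\sqrt m$ intervals
of length at most $m^{-1/2}$, and classify $f$ by the intervals that contain
these numbers. This partitions $\cF_d$ into at most $(3\sqrt m)^3$ cells of
squared diameter at most $(1+2b\gamma\sqrt M)^2\le2+2b^2M/\tau$. Consequently,
\begin{align*}
mr_m(\cQ_l)
&\le3+3\log(3\sqrt m)+\frac{2b^2\log(17\tau)}\tau+\frac{12b^2m\beta}{\tau^2}\\
&\le13b^2\log(em)+\frac{mr}2\le mr,
\end{align*}
where the first inequality follows from \eqref{eq:maxcount}, the second from
$\log(17\tau)\le3\tau$ and the choice of $\beta$, and the third from the
condition on $r$.

{\bf Step 4.}
We bound the information in the data. For $1\le l\le k$, let $\PP_l$ be the law
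of all observations when the target is $\cQ_l$ and the regression function is
$f_l(x)=ax_l$. Let $\PP_0$ be the law when the target is $\cQ_0$ and the
regression function is the constant $a/2$. Note that $a\le1$. Then
\begin{align*}
\KL(\PP_l,\PP_0)
=\frac12\|f_l-a/2\|_\mu^2+u\KL(\cQ_l,\cQ_0)
\le\frac{n\alpha a^2\gamma^2}{2\tau}+u\beta\log\tau
\le\kappa,
\end{align*}
where the first inequality follows from convexity and
$\KL(\Lambda_l,\Lambda_0)=\log\tau$, and the second from $n\alpha/\tau=m\beta$
and \eqref{eq:tau}.

{\bf Step 5.}
We show that one function can be accurate for only a few targets. For an
estimator $\widetilde f$, define
\begin{align*}
E_l=\bigl\{\|\widetilde f-f_l\|_{\cQ_l}^2\le\beta a^2\gamma^2/4\bigr\}.
\end{align*}
Let $\phi$ be $(\widetilde f-a/2)/(a\gamma)$ clipped to $[-1,1]$, and regard
$\zeta_l=(x_l-1/2)/\gamma$ as a function of $x$. On $E_l$ we have
$\|\phi-\zeta_l\|_{\Lambda_l}\le1/2$. Since $|\zeta_l|=1$ under $\Lambda_l$, this
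gives $\int\phi\zeta_l\,d\Lambda_l\ge1/2$, and hence
$\int\phi\zeta_l\,d\Lambda_0\ge1/(2\tau)$.

The functions $\sqrt\tau\,\zeta_l$, $1\le l\le k$, are orthonormal in
$L^2(\Lambda_0)$, and $\|\phi\|_{\Lambda_0}\le1$. By Bessel's inequality, at most
$4\tau$ of the events $E_l$ occur together. Since
$\log\{k/(4\tau)\}\ge2(\kappa+\log2)$, Lemma~\ref{lem:fano} gives
$\PP_l(E_l)\le1/2$ for some $l$. For this $l$, the risk under $\PP_l$ is at least
\begin{align*}
\frac{\beta a^2\gamma^2}8=\frac{a^2r\tau}{768\,b^2}.
\end{align*}
By Step 1, this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:region}]
The first inequality holds because $m\le N$ and a cell of uniform diameter
$\gamma$ on $m$ points has squared diameter at most $m\gamma^2$ under their
counting measure. For the second, we first prove that, whenever
$1/N\le\gamma\le1$ and the integer $k$ satisfies $128\sL\le k\le\fat_\gamma(A)$,
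\begin{align}
\fM_m(A)\ge c_1\min\Bigl\{\gamma^2,\frac k{m\sL}\Bigr\},
\label{eq:fatlower}
\end{align}
where $c_1>0$ is an absolute constant.

{\bf Step 1.}
Let $\Lambda$ be uniform on $\gamma$-shattered points $x_1,\dots,x_k\in A$. By the
Varshamov--Gilbert lemma \citep[Lemma~4.7]{massart2007}, there are at least
$e^{k/8}$ sign vectors that differ pairwise in at least $k/4$ places. The
corresponding functions in $\cF$ are pairwise at least $\gamma$ apart in
$\|\cdot\|_\Lambda$. A subfamily of size at least $e^{k/8}/(2N)\ge e^{k/16}$ has
its values at $x_1$ in one interval of length $1/N$.

A set of diameter at most $\Delta$ can be split into cells of diameter at most
$\Delta/2$, one for each element of a maximal subset with pairwise distances above
$\Delta/4$. Apply this repeatedly to the subfamily, starting from $\Delta=2$ and
halving $\Delta$ as long as $\Delta\ge\gamma$. After at most
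$\log_2(4N)\le2\sL$ rounds, all cells are singletons. Some split therefore
produces at least $e^{k/(32\sL)}$ cells. This gives $\Delta\ge\gamma$ and a subset
$\cF_0$ of the subfamily with pairwise distances in $(\Delta/4,\Delta]$ and
\begin{align*}
h=\log|\cF_0|\ge\frac k{32\sL}\ge4.
\end{align*}

{\bf Step 2.}
Put $\beta=\min\{1,h/(2m\Delta^2)\}$ and
\begin{align*}
\cQ=\beta\Lambda+(1-\beta)\delta_{x_1},
\qquad
\cP_j=B^{-1}\cQ+(1-B^{-1})\delta_{x_1}\quad(1\le j\le\mathrm J).
\end{align*}
Then $\cQ(A)=1$ and $\mu=m\beta\Lambda+(n-m\beta)\delta_{x_1}\ge m\cQ$. For
$f,g\in\cF_0$, the divergence between the laws of the data is
\begin{align*}
\frac12\|f-g\|_\mu^2\le\frac12\Bigl(m\beta\Delta^2+\frac n{N^2}\Bigr)
\le\frac h4+\frac12.
\end{align*}
The events $\{\|\widetilde f-f\|_{\cQ}^2\le\beta\Delta^2/64\}$, $f\in\cF_0$, are
disjoint. By Lemma~\ref{lem:fano} with $s=1$, one of them has probability at most
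$1/4+(1/2+\log2)/4<3/5$ under the corresponding law. Hence
$\fM_m(A)\ge\beta\Delta^2/160$. Since
$\beta\Delta^2\ge\min\{\gamma^2,k/(64m\sL)\}$, this proves \eqref{eq:fatlower}.

{\bf Step 3.}
Set $\gamma^2=2\fM_m(A)/c_1+1/m$, so that $\gamma\ge1/N$. If $\gamma>1$, then
$\overline r_m(A)\le5\le5\gamma^2$ and we are done. Otherwise, since
$c_1\gamma^2>\fM_m(A)$, inequality \eqref{eq:fatlower} forces
\begin{align*}
\fat_\gamma(A)\le128\sL+\frac{m\sL\,\fM_m(A)}{c_1}.
\end{align*}
Lemma~\ref{lem:fat} then gives
\begin{align*}
\overline r_m(A)\le C\gamma^2+\frac{C\sL^2\{1+\fat_\gamma(A)\}}m
\le C\sL^3\{\fM_m(A)+m^{-1}\},
\end{align*}
which is the second inequality of the proposition.
\end{proof}

\end{document}
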